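\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Short proofs for a fractional heat operator]{Short proofs of the extension theorem and the boundary estimate for a fractional heat operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nystr\"om and Sande realized $(\partial_t-\Delta)^s$, $0<s<1$, as a Dirichlet to Neumann map, and stated a H\"older estimate for quotients of non-negative solutions in Lipschitz cylinders. We read off their whole extension theorem from one identity for the conormal derivative. We then prove the boundary estimate by the maximum principle, using neither the extension nor a Harnack inequality. This estimate needs conditions on the exterior values of the solutions. We supply them and show that they cannot be omitted.
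\end{abstract}

\maketitle

\section{Introduction}

Caffarelli and Silvestre \cite{CS1} showed that the fractional Laplacian can be studied through a local, degenerate equation in one more variable. Their construction was carried over to generators of semigroups in \cite{ST1}, \cite{GMS}, and to the heat operator by Nystr\"om and Sande \cite{NS} and, independently, by Stinga and Torrea \cite{ST2}. The paper \cite{NS} contains two results on the fractional heat operator: the extension theorem, and a boundary estimate presented as its application. The purpose of this note is to give short, direct proofs of both.

Fix $s\in(0,1)$, write $H=\partial_t-\Delta$, and let $W(x,\tau)=(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}$. The semigroup generated by $-H$ is
\[
P_\tau f(x,t)=\int_{\R^n}W(x-x',\tau)f(x',t-\tau)\,dx',
\]
and the operator with Fourier symbol equal to the $s$-th power of that of $H$ is
\begin{equation}\label{Hs}
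H^sf=\mu\int_0^\infty(f-P_\tau f)\,\frac{d\tau}{\tau^{1+s}},\qquad \mu=\frac{s}{\Gamma(1-s)}.
\end{equation}
The integral converges wherever the bounded function $f$ is locally $C^2$. We denote points of $\R^{n+2}$ by $(x,y,t)\in\R^n\times\R\times\R$, and we let $\nabla$ and $\dv$ act in $(x,y)$. The extension of $f$ to $\R^{n+2}_+=\{y>0\}$ is
\begin{equation}\label{ext}
u(x,y,t)=\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-y^2/4\tau}P_\tau f(x,t)\,\frac{d\tau}{\tau^{1+s}}.
\end{equation}
With $C_r(x,t)=B(x,r)\times(t-r^2,t+r^2)$, the main theorem of \cite{NS} reads as follows.

\begin{theorem}\label{thm1}
Let $a=1-2s$ and $d_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)$. If $f\in C_0^\infty(\R^{n+1})$, then the function $u$ in \eqref{ext} is continuous up to $y=0$,
\[
y^a\partial_tu-\dv(y^a\nabla u)=0\ \text{ in }\R^{n+2}_+,\qquad u(x,0,t)=f(x,t),
\]
and
\[
-\lim_{y\to0}y^a\partial_yu=-2s\lim_{y\to0}\frac{u-f}{y^{1-a}}=d_sH^sf.
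\]
If in addition $H^sf=0$ in $C_r(\tilde x,\tilde t)$, then $\tilde u(x,y,t)=u(x,|y|,t)$ is a weak solution of
\begin{equation}\label{even}
|y|^a\partial_t\tilde u-\dv(|y|^a\nabla\tilde u)=0
\end{equation}
in $\{(x,y,t):(x,t)\in C_r(\tilde x,\tilde t),\ y\in\R\}$.
\end{theorem}

We have corrected the normalizing constants of \cite{NS}, where the kernel carries the factor $1/\Gamma(-s)$ and so does not have mass one. The constants above agree with \cite[Theorem 1.7]{ST2}.

We turn to the boundary estimate. Let $\Omega\subset\R^n$ be a bounded Lipschitz domain with parameters $M\geq1$ and $r_0$. As in \cite{NS}, this provides, for $\hat x\in\partial\Omega$ and $0<r<r_0$, a point $A_r(\hat x)\in\Omega\cap B(\hat x,r)$ at distance at least $r/M$ from $\partial\Omega$. Put $\Omega_T=\Omega\times(0,T)$ and $S_T=\partial\Omega\times[0,T)$, and fix $\delta\in(0,r_0)$ with $\delta^2<T$. By a \emph{non-negative solution} in $\Omega_T$ we mean a bounded Borel function $f\geq0$ on $\R^n\times(-\infty,T)$ which is $C^2$ and satisfies $H^sf=0$ in $\Omega_T$. Bounded weak solutions have this smoothness, see \cite[Corollary 1.13]{ST2}.

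Since $H^s$ is nonlocal, the boundary condition has to be imposed on the exterior side of $S_T$. We say that $f$ \emph{vanishes continuously across $S_T$} if it is continuous on $\overline\Omega\times(0,T)$ and
\begin{equation}\label{collar}
f(x,t)=0\quad\text{whenever }x\notin\Omega,\ d(x,\Omega)<\delta,\ 0<t<T.
\end{equation}
The remaining exterior values are measured by a number $\Theta\geq0$ such that
\begin{equation}\label{Theta}
\sup_{(\R^n\setminus\Omega)\times(-\infty,T)}f\ \leq\ \frac{\Theta}{|\Omega_{\delta^2/4}|}\iint_{\Omega_{\delta^2/4}}f\,dx\,dt.
\end{equation}

\begin{theorem}\label{thm2}
Let $f_1,f_2$ be non-negative solutions in $\Omega_T$ which vanish continuously across $S_T$, with $f_2>0$ in $\Omega_T$. Then $f_1/f_2$ extends to a H\"older continuous function on $\overline\Omega\times[\delta^2,T]$. Moreover, there are $C\geq1$ and $\alpha\in(0,1)$, depending only on $n,s,M,\diam(\Omega),T,\delta$, with the following property. If $f_1,f_2$ satisfy \eqref{Theta}, $(x_0,t_0)\in S_T$, $t_0\geq\delta^2$ and $0<r<\delta/2$, then
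\[
\biggl|\frac{f_1(x,t)}{f_2(x,t)}-\frac{f_1(x',t')}{f_2(x',t')}\biggr|
\leq C(1+\Theta)^3\biggl(\frac{|x-x'|+|t-t'|^{1/2}}{r}\biggr)^{\alpha}\frac{f_1(A_r(x_0),t_0)}{f_2(A_r(x_0),t_0)}
\]
for all $(x,t),(x',t')\in\Omega_T\cap C_{r/4}(x_0,t_0)$.
\end{theorem}

For solutions with zero exterior data, that is, $f_i(x,t)=0$ for all $x\notin\Omega$, we may take $\Theta=0$. The conclusion is then exactly that of the second theorem of \cite{NS}. The statement printed there asks only for vanishing on $S_T$ and does not mention exterior values. Read literally it is false. Without \eqref{collar} the quotient can be unbounded (Example \ref{ex1}). The dependence on $\Theta$ cannot be removed either, even if the solutions vanish on all of $(\R^n\setminus\Omega)\times(0,T)$ (Example \ref{ex2}).

The argument outlined in \cite{NS} combines the extension with the Harnack inequality and Gaussian bounds for $A_2$-degenerate equations, and with the method of \cite{FGS}. It requires $\tilde u$ to vanish on the lateral boundary of a cylinder in $\R^{n+2}$, whereas \eqref{ext} shows that the extension of a positive solution is positive for $y\neq0$, $t>0$. That route therefore calls for a theory in slit domains, such as the one developed in \cite{PS} for the heat equation. We need none of these tools. Evaluating \eqref{Hs} at a weighted maximum shows that $f$ is Lipschitz in time, uniformly up to $S_T$. Each time slice then has bounded fractional Laplacian, and we compare it with the solution of $(-\Delta)^s\phi=1$. The only results quoted in the proof are the existence of $\phi$ and the classical solution formula in a ball.

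Section 2 contains the proof of Theorem \ref{thm1}. In Section 3, which is independent of it, we reduce Theorem \ref{thm2} to Theorem \ref{thm3}, an estimate for a single solution. We then prove that estimate and give the two examples.

We end the introduction by recording what is taken from earlier work. Formula \eqref{scaled} below is from \cite{ST1}, \cite{ST2}. The identity \eqref{flux} is a form of the conjugacy between the weights $y^a$ and $y^{-a}$ noted in \cite{CS1}, and it can also be obtained from the formulas in \cite{GMS}, \cite{ST2}. Our contribution in Section 2 is only the route: one differentiation gives \eqref{flux}, and \eqref{flux} gives everything else. This avoids the second derivatives of the kernel computed in \cite{NS} and \cite[Section 3]{MS}, and the cancellation of divergent terms in the Neumann limit in \cite{MS}.

Reducing a parabolic boundary problem to an elliptic one is a familiar idea, see \cite{FR1} for $\partial_t+(-\Delta)^s$ and \cite{BDGP} for the thin obstacle problem. The weighted maximum in Lemma \ref{time} adapts to the time variable a device used for local boundedness in \cite{CS2}. Lemma \ref{ell} is a version of the elliptic boundary Harnack principle of \cite{B}, \cite{RS}, and we prove it in full. Its cut-off function and iteration follow \cite{Si}, \cite{RS}, and the tail integral $\Lambda$ follows \cite{BKK}. The proof is shorter than that in \cite{RS} because a differential inequality for $\Lambda$ replaces the homogeneous subsolutions, and because interior and boundary points are treated together.

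\section{Proof of Theorem \ref{thm1}}

A function $v$ is a weak solution of \eqref{even} in an open set $\mathcal O\subset\R^{n+2}$ if $v$ and its distributional gradient $\nabla v$ are square integrable with respect to $|y|^a\,dx\,dy\,dt$ on bounded subsets of $\mathcal O$, and
\[
\int|y|^a(\nabla v\cdot\nabla\psi-v\,\partial_t\psi)\,dx\,dy\,dt=0\quad\text{for all }\psi\in C_0^\infty(\mathcal O).
\]
When $\partial_tv$ is bounded, as it will be here, this is equivalent to the formulation between two time levels used in \cite{NS}.

Let $f\in C_0^\infty(\R^{n+1})$. Then $\partial_\tau P_\tau f=-P_\tau Hf$, so an integration by parts in \eqref{Hs} gives
\begin{equation}\label{Hs2}
\Gamma(1-s)H^sf=\int_0^\infty P_\tau Hf\,\frac{d\tau}{\tau^s}.
\end{equation}
The function $P_\tau f(x,t)$ and its derivatives are bounded, and they vanish for large $\tau$ when $t$ stays bounded. This justifies all differentiations and limits under the integral sign below.

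\subsection{Proof of Theorem \ref{thm1}}
The substitution $\tau=y^2/4\theta$ turns \eqref{ext} into
\begin{equation}\label{scaled}
u=\frac1{\Gamma(s)}\int_0^\infty e^{-\theta}\theta^{s-1}P_{y^2/4\theta}f\,d\theta.
\end{equation}
Hence $u$ and its derivatives in $(x,t)$ are bounded and continuous up to $y=0$, where $u=f$. Differentiating \eqref{scaled} in $y$ replaces $P_\tau f$ by $-(2\tau/y)P_\tau Hf$. In the variable $\tau$ this says that
\begin{equation}\label{flux}
y^a\partial_yu=-\frac{2}{4^s\Gamma(s)}\int_0^\infty e^{-y^2/4\tau}P_\tau Hf\,\frac{d\tau}{\tau^s}.
\end{equation}

Differentiating \eqref{flux} in $y$ and comparing with \eqref{ext}, we get $\partial_y(y^a\partial_yu)=y^aHu$, which is the equation. Letting $y\to0$ in \eqref{flux} and comparing with \eqref{Hs2}, we get $y^a\partial_yu\to-d_sH^sf$. The limit of the difference quotient follows by l'H\^opital's rule.

Finally, \eqref{flux} shows that $|\partial_yu|\leq Cy^{-a}$ on bounded sets. Since $|a|<1$ and $\tilde u$ is continuous, the pointwise gradient of $\tilde u$ is its distributional gradient, and $|y|^a(\tilde u^2+|\nabla\tilde u|^2)\leq C(|y|^a+|y|^{-a})$ is integrable on bounded sets. For $\psi\in C_0^\infty(\R^{n+2})$, integration by parts in $(x,t)$ and the equation give
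\[
\int_{y>0}y^a(\nabla u\cdot\nabla\psi-u\,\partial_t\psi)=\int_{y>0}\partial_y(\psi\,y^a\partial_yu)=d_s\int_{y=0}\psi\,H^sf.
\]
By symmetry $\tilde u$ contributes the same amount from $\{y<0\}$. Both contributions vanish if $\psi$ is supported over a cylinder in which $H^sf=0$. \qed

\section{Proof of Theorem \ref{thm2}}

By parabolic scaling we may assume that $\diam(\Omega)<1$ and $T\leq1$. The letters $c,C$ denote positive constants depending only on $n,s,M$ and the rescaled $\delta$. With $\kappa=\delta/(6M)$,
\begin{equation}\label{cork}
\Omega\cap B(x,r)\text{ contains a ball of radius }2\kappa r\quad\text{if }x\in\Omega,\ 0<r\leq1.
\end{equation}
Indeed, let $\rho=\delta r/3$. Either $B(x,\rho)\subset\Omega$, or $B(x,\rho)$ contains some $\hat x\in\partial\Omega$, and then $B(A_\rho(\hat x),\rho/M)$ will do.

On functions independent of $t$, the operator \eqref{Hs} is the fractional Laplacian
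\[
Lv(x)=c_{n,s}\,\mathrm{p.v.}\!\int_{\R^n}\frac{v(x)-v(z)}{|x-z|^{n+2s}}\,dz.
\]
It obeys the comparison principle in bounded open sets, because $Lv<0$ at a global minimum of a non-constant $v$. We use two classical facts, see \cite{Bu}, \cite{FR2}. First, since $\Omega$ is bounded and Lipschitz, there is $\phi\in C(\R^n)\cap C^\infty(\Omega)$ with
\[
L\phi=1\ \text{ and }\ \phi>0\ \text{ in }\Omega,\qquad\phi=0\ \text{ outside }\Omega.
\]
Second, let $B_\rho=B(0,\rho)$ and $\beta\in\R$. The continuous solution of $Lh=\beta$ in $B_\rho$ with given bounded continuous values outside $B_\rho$ is
\begin{equation}\label{riesz}
h(x)=c_1\beta(\rho^2-|x|^2)^s+c_2\int_{|z|>\rho}\biggl(\frac{\rho^2-|x|^2}{|z|^2-\rho^2}\biggr)^s\frac{h(z)}{|x-z|^n}\,dz,\quad x\in B_\rho,
\end{equation}
where $c_1,c_2>0$ depend only on $n$ and $s$.

Set $\sigma=\delta^2/8$ and $N=n/2+1+s$. For a non-negative solution $f$ let
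\[
m(t)=\int_{-\infty}^t\int_\Omega\frac{f(x',t')}{(2-t')^{N}}\,dx'dt',\qquad E=\sup_{(\R^n\setminus\Omega)\times(-\infty,T)}f.
\]
Theorem \ref{thm2} is a consequence of the following result.

\begin{theorem}\label{thm3}
There is $\alpha=\alpha(n,s,M,\delta)\in(0,1)$ with the following property. Let $f$ be a non-negative solution in $\Omega_T$ vanishing continuously across $S_T$, and put $q=f/\phi$ and $D=m(2\sigma)+E$. Then, on $\Omega\times[4\sigma,T)$,
\[
c\,m(2\sigma)\leq q\leq CD,\qquad|q(x,t)-q(x',t')|\leq CD\bigl(|x-x'|+|t-t'|^{1/2}\bigr)^\alpha.
\]
\end{theorem}

To deduce Theorem \ref{thm2}, write $q_i,D_i,m_i$ for the quantities $q,D,m(2\sigma)$ belonging to $f_i$. Since $m_2>0$, the quotient $f_1/f_2=q_1/q_2$ is uniformly H\"older continuous on $\Omega\times[\delta^2/2,T)$, and so it extends to the closure. Under \eqref{Theta} we have $D_i\leq C(1+\Theta)m_i$. On the same set, the H\"older seminorm of $q_1/q_2$ is then at most $C(1+\Theta)^2m_1/m_2$, while $q_1/q_2\geq c(1+\Theta)^{-1}m_1/m_2$. This set contains $(A_r(x_0),t_0)$ and $\Omega_T\cap C_{r/4}(x_0,t_0)$, and $r<1$. The estimate in Theorem \ref{thm2} follows.

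\subsection{The elliptic estimate}
Take an arbitrary point of $\Omega$ as the origin, so that $\Omega\subset B_1$, and put
\[
\Lambda(r)=1+\int_{\R^n}\frac{\phi(z)}{(r+|z|)^{n+2s}}\,dz.
\]

\begin{lemma}\label{tors}
We have $\phi\leq c_1$, and there is $\gamma=\gamma(n,s,\kappa)>0$ such that, for $0<r\leq R\leq1$,
\[
\frac{c}{r^{2s}}\sup_{B_r}\phi\leq\Lambda(r)\leq\frac{C}{r^{n+2s}}\int_{B_r}\phi,\qquad\Lambda(R)\leq(r/R)^\gamma\Lambda(r).
\]
\end{lemma}

\begin{proof}
Comparison in $\Omega\cap B(x,\rho)$ with the solution \eqref{riesz} for the ball $B(x,\rho)$ gives
\begin{equation}\label{mean}
\phi(x)\leq c_1\rho^{2s}+c_2\int_{|z-x|>\rho}\frac{\rho^{2s}\phi(z)\,dz}{(|z-x|^2-\rho^2)^s|z-x|^n},
\end{equation}
with equality if $B(x,\rho)\subset\Omega$. Taking $x\in\Omega$ and $\rho=1$ we get $\phi\leq c_1$.

Let $x\in B_r$ and average \eqref{mean} over $\rho\in(r,2r)$. The averaged kernel vanishes for $|z-x|\leq r$. Elsewhere it is at most $Cr^{2s}|z-x|^{-n-2s}$, since $s<1$, and there $r+|z|\leq3|z-x|$. Thus $\phi(x)\leq Cr^{2s}\Lambda(r)$.

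By \eqref{cork} there is a ball $B(\xi,2\kappa r)\subset\Omega\cap B_r$. Use \eqref{mean}, with equality, for $\rho=\kappa r$, and integrate over $x\in B(\xi,\kappa r)$. This gives
\[
\frac1{r^{n+2s}}\int_{B_r}\phi\geq c\biggl(1+\int_{|z|>r}\frac{\phi(z)}{(r+|z|)^{n+2s}}\,dz\biggr).
\]
The left side also dominates the part of $\Lambda(r)$ coming from $|z|<r$, so the upper bound for $\Lambda(r)$ holds. Differentiating the definition of $\Lambda$, we now find
\[
-r\Lambda'(r)\geq\frac{c}{r^{n+2s}}\int_{B_r}\phi\geq\gamma\Lambda(r).
\]
Hence $r^\gamma\Lambda(r)$ is non-increasing on $(0,1]$.
\end{proof}

\begin{lemma}\label{ell}
There is $\alpha=\alpha(n,s,\kappa)\in(0,1)$ such that the following holds. If $v\in C(\R^n)\cap C^2(\Omega)$ vanishes outside $\Omega$ and $|Lv|\leq1$ in $\Omega$, then $\|v/\phi\|_{C^\alpha(\Omega)}\leq C$.
\end{lemma}

\begin{proof}
By comparison $|v|\leq\phi$. Let $\alpha<\gamma$ be so small that $\eps=1-4^{-\alpha}\leq1/4$. We construct closed intervals $[-1/2,1/2]=I_0\supset I_1\supset\cdots$ such that $I_k$ has length $4^{-k\alpha}$ and contains the values of $\eps v/\phi$ on $\Omega\cap B_{4^{-k}}$. As the origin is an arbitrary point of $\Omega$, this will prove the lemma.

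Suppose that $I_0,\dots,I_k$ have been found. Write $r=4^{-k}$, $I_k=[\ell,\ell+r^\alpha]$, and
\[
w=r^{-\alpha}(\eps v-\ell\phi).
\]
Changing the signs of $v$ and of the intervals changes $w$ into $\phi-w$, so we may assume that $\int_{B_r}w\geq\frac12\int_{B_r}\phi$. It suffices to show that $w\geq\eps\phi$ in $B_{r/4}$, for then we can take $I_{k+1}=[\ell+\eps r^\alpha,\ell+r^\alpha]$. Since $I_k\subset I_{k-j}$, we know that
\begin{equation}\label{nested}
w\geq-(4^{j\alpha}-1)\phi\quad\text{in }B_{4^jr},\quad0\leq j\leq k.
\end{equation}

Fix a smooth $\eta$ with $0\leq\eta\leq1$, $\eta=0$ in $B_{1/4}$ and $\eta=1$ outside $B_{1/2}$. Put
\[
V=w-\eps\phi+\eps\bigl(\sup_{B_r}\phi\bigr)\,\eta(\cdot/r).
\]
We have $\ell\leq\eps v(0)/\phi(0)\leq\eps$, so $Lw\geq-2\eps r^{-\alpha}$ in $\Omega$. Lemma \ref{tors} gives $r^{-\alpha}\leq r^{-\gamma}\leq\Lambda(r)$ and $r^{-2s}\sup_{B_r}\phi\leq C\Lambda(r)$. Therefore $LV\geq-C\eps\Lambda(r)$ in $\Omega$.

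Suppose that $w<\eps\phi$ somewhere in $B_{r/4}$. Then $V$ has a negative minimum over $\overline{B_r}$, at a point $\xi$. Since $V\geq0$ outside $\Omega$ and on $\overline{B_r}\setminus B_{r/2}$, we have $\xi\in\Omega\cap B_{r/2}$. The function $V-V(\xi)$ is non-negative in $B_r$, and it is at least $w-\eps\phi$ everywhere. Split the integral defining $LV(\xi)$ into $B_r$, the annuli $B_{4^jr}\setminus B_{4^{j-1}r}$ with $1\leq j\leq k$, and the complement of $B_1$, where $w=\phi=0$. On the $j$-th annulus $|z-\xi|\geq(4^jr+|z|)/10$. Hence, by \eqref{nested},
\[
C\eps\Lambda(r)\geq-LV(\xi)\geq\frac{c}{r^{n+2s}}\int_{B_r}(w-\eps\phi)-C\sum_{j=1}^k(4^{j\alpha}-1+\eps)\Lambda(4^jr).
\]
The last integral is at least $\frac14\int_{B_r}\phi$. Dividing by $\Lambda(r)$ and using Lemma \ref{tors}, we obtain
\[
c\leq C\eps+C\sum_{j=1}^\infty(4^{j\alpha}-1+\eps)4^{-j\gamma},
\]
with constants independent of $k$ and $\alpha$. The right side tends to $0$ with $\alpha$. Fixing $\alpha$ small, we reach a contradiction.
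\end{proof}

\subsection{A maximum principle in time}
Let $K(z,\tau)=\mu\tau^{-1-s}W(z,\tau)$ for $\tau>0$ and $K=0$ for $\tau\leq0$. This kernel is smooth away from the origin. Let $K_\rho=K1_{\{\tau>\rho\}}$, and let $*$ denote convolution in space and time.

\begin{lemma}\label{time}
Let $p\geq1$ and $0<t_1<t_2<1$. Let $w$ be bounded on $\R^n\times(-\infty,t_2]$, zero for $x\notin\Omega$, continuous on $\R^n\times[t_1,t_2]$, and $C^2$ on $\Omega\times(t_1,t_2]$. Assume that
\[
|H^sw(x,t)|\leq b,\qquad|K_\rho*w(x,t)|\leq b\rho^{-p},
\]
whenever $x\in\Omega$ and $t_1<t-\rho<t\leq t_2$. Then $(t-t_1)^p|w|\leq C(s,p)\,b$ on $\Omega\times[t_1,t_2]$.
\end{lemma}

\begin{proof}
Let $(x,t)$ maximize $(t-t_1)^p|w|$ over $\overline\Omega\times[t_1,t_2]$. We may assume that the maximum is positive, so that $x\in\Omega$ and $\theta=t-t_1>0$, and also that $w(x,t)>0$. For $0<\tau\leq\theta/2$, maximality gives
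\[
P_\tau w(x,t)\leq(1-\tau/\theta)^{-p}w(x,t)\leq(1+C_p\tau/\theta)\,w(x,t).
\]
Split \eqref{Hs} at $\rho=\eps\theta$, where $0<\eps\leq1/2$. At $(x,t)$ we get
\[
H^sw+K_\rho*w\geq\mu\rho^{-s}\Bigl(\frac1s-\frac{C_p\eps}{1-s}\Bigr)w.
\]
Choose $\eps=\eps(s,p)$ so that the bracket is at least $1$. As $\rho\leq1$, it follows that $\mu\,w(x,t)\leq2b(\eps\theta)^{-p}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Let $g(x,t)=f(x,t)1_\Omega(x)$. In $\Omega_T$ we have $H^sg=F$, where $F=K*(f-g)$. By \eqref{collar}, for $t\geq\sigma$ this convolution involves $K$ only on $\{|z|\geq\delta\}\cup\{\tau\geq\sigma\}$, where $K$ and $\partial_\tau K$ are integrable. Thus
\begin{equation}\label{F}
0\leq F\leq CE,\qquad|\partial_tF|\leq CE\qquad\text{on }\Omega\times[\sigma,T).
\end{equation}
Next let $|z|\leq1$, $0<t<1$, $0<\rho\leq1$ and $\tau=t-t'\geq\rho$. Then $\tau\leq2-t'\leq3\tau/\rho$. Since $K$ is a constant multiple of $\tau^{-N}e^{-|z|^2/4\tau}$,
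\begin{equation}\label{K}
\begin{gathered}
ce^{-1/4\rho}\leq(2-t')^NK(z,\tau)\leq C\rho^{-N},\\
(2-t')^N|\partial_\tau K(z,\tau)|\leq C\rho^{-N-1}.
\end{gathered}
\end{equation}

\smallskip
\noindent\emph{Step 1: a bound for $g$.}
By \eqref{K}, $K_\rho*g(x,t)\leq C\rho^{-N}m(t)$ in $\Omega_T$. Since $m$ is non-decreasing, Lemma \ref{time} on $[\sigma,t]$, with $p=N$, gives $g(\cdot,t)\leq C(m(t)+E)$ for $t\geq2\sigma$. In particular $m'\leq C(m+E)$ there, and Gronwall's inequality yields
\begin{equation}\label{sup}
m(t)+g(x,t)\leq CD\quad\text{for }2\sigma\leq t<T.
\end{equation}

\smallskip
\noindent\emph{Step 2: $g$ is Lipschitz in time.}
Let $h>0$ and $w(x,t)=g(x,t+h)-g(x,t)$. Suppose that $x\in\Omega$ and $2\sigma<t-\rho<t<T-h$. Then $|H^sw(x,t)|\leq CDh$ by \eqref{F}, and
\begin{align*}
K_\rho*w(x,t)={}&\int_{-\infty}^{t-\rho}\!\int_\Omega\bigl[K(x-x',t+h-t')-K(x-x',t-t')\bigr]g(x',t')\,dx'dt'\\
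&+\int_{t-\rho}^{t+h-\rho}\!\int_\Omega K(x-x',t+h-t')\,g(x',t')\,dx'dt'.
\end{align*}
By \eqref{K} and \eqref{sup}, both terms are at most $CDh\rho^{-N-1}$ in absolute value. Lemma \ref{time}, with $t_1=2\sigma$ and $p=N+1$, gives
\begin{equation}\label{lip}
|g(x,t)-g(x,t')|\leq CD|t-t'|\quad\text{for }t,t'\in[3\sigma,T).
\end{equation}

\smallskip
\noindent\emph{Step 3: freezing time.}
If $w$ is bounded and is $C^2$ near $(x,t)$, then \eqref{Hs} shows that
\begin{equation}\label{freeze}
L[w(\cdot,t)](x)-H^sw(x,t)=\int_0^\infty\!\!\int_{\R^n}K(x-x',\tau)\bigl[w(x',t-\tau)-w(x',t)\bigr]dx'd\tau.
\end{equation}
Take $w=g$, $x\in\Omega$ and $t\geq4\sigma$. The range $\tau<\sigma$ contributes at most $CD\int_0^\sigma\tau^{-s}d\tau$ in absolute value, by \eqref{lip}. The range $\tau>\sigma$ contributes at most $CD$, by \eqref{K} and \eqref{sup}. With \eqref{F} we conclude that $|L[g(\cdot,t)]|\leq CD$ in $\Omega$. By Lemma \ref{ell},
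\[
\|q(\cdot,t)\|_{C^\alpha(\Omega)}\leq CD\quad\text{for }4\sigma\leq t<T.
\]
We may decrease $\alpha$ so that $\alpha\leq2-2s$. Given $x\in\Omega$ and distinct $t,t'\in[4\sigma,T)$, let $r=|t-t'|^{1/2}$. Since $\Lambda\geq1$, Lemma \ref{tors} with origin $x$ provides $\xi\in\Omega\cap B(x,r)$ with $\phi(\xi)\geq cr^{2s}$. Passing from $x$ to $\xi$ at both times and using \eqref{lip}, we get
\[
|q(x,t)-q(x,t')|\leq CDr^\alpha+CDr^2/\phi(\xi)\leq CDr^\alpha.
\]
This proves the upper bound and the H\"older estimate.

\smallskip
\noindent\emph{Step 4: the lower bound.}
Fix a smooth $\chi(t)$ with $0\leq\chi\leq1$, $\chi=0$ for $t\leq3\sigma$ and $\chi=1$ for $t\geq4\sigma$. By \eqref{freeze} and $\phi\leq c_1$, we have $H^s(\chi\phi)\leq C$ in $\Omega_T$. Let $\lambda>0$, and suppose that $w=g-\lambda\chi\phi$ takes a negative value at some time $t_2<T$. Then $w$ attains a negative minimum over $\R^n\times(-\infty,t_2]$ at a point $(x,t)$ with $x\in\Omega$ and $t>3\sigma$. In \eqref{Hs} all the differences $w(x,t)-w(x',t')$ are non-positive, and for $t'<2\sigma$ they are at most $-g(x',t')$. Using $F\geq0$, and \eqref{K} with $\rho=\sigma$, we find
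\[
-C\lambda\leq H^sw(x,t)\leq-\int_{-\infty}^{2\sigma}\!\int_\Omega K(x-x',t-t')\,g(x',t')\,dx'dt'\leq-c\,m(2\sigma).
\]
Hence $g\geq\lambda\chi\phi$ whenever $\lambda<c\,m(2\sigma)/C$. This proves Theorem \ref{thm3}, and with it Theorem \ref{thm2}. \qed

\subsection{The exterior conditions}
The following examples are not used in the proofs. They explain the presence of \eqref{collar} and \eqref{Theta}.

\begin{example}\label{ex1}
Let $\Omega=B_1$. Let $f_1,f_2$ be the time-independent solutions given by \eqref{riesz}, with $\beta=0$ and exterior values $\min\{1,(|z|^2-1)^s\}$ and $\min\{1,(|z|-2)_+\}$ respectively. Both are bounded, continuous and non-negative on $\R^n$, positive in $\Omega$, and zero on $\partial\Omega$. By \eqref{riesz},
\[
\frac{f_1(x)}{f_2(x)}\geq c\int_{1<|z|<\sqrt2}\frac{dz}{|x-z|^n}\to\infty\quad\text{as }|x|\uparrow1.
\]
So vanishing on $S_T$ alone does not even make the quotient bounded.
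\end{example}

\begin{example}\label{ex2}
Let $\Omega\subset B_1$ and $T=1$. For large $R$, let $h_R$ be the indicator function of $B(Re_1,1)\times(-1,0)$, and put $F_R=K*h_R$ and $G(t)=e^{-R^2/4(t+1)}$. The formula for $K$ gives
\[
e^{-CR}G(t)\leq F_R(x,t)\leq e^{CR}G(t)\quad\text{in }\Omega_T.
\]
For the lower bound one keeps only the times $-1<t'<-1+1/R$. Let $\Psi=e^{CR}G(t)\phi(x)1_{(0,1)}(t)$. As $\Psi$ is non-decreasing in $t$ for $t<1$, \eqref{freeze} shows that $H^s\Psi\geq F_R$ in $\Omega_T$.

We first find $g_R$ with $0\leq g_R\leq\Psi$ and $H^sg_R=F_R$ in $\Omega_T$. Let $H_*^s$ be the adjoint of $H^s$, obtained by reversing time, and let $\psi\in C_0^\infty(\Omega_T)$. If $\zeta$ is smooth and convex, vanishes on $(-\infty,0]$, and has $\zeta'\leq1$, then $H_*^s\zeta(\psi)\leq\zeta'(\psi)H_*^s\psi\leq(H_*^s\psi)_+$. Integrating against $\Psi$ and letting $\zeta(\psi)\to\psi_+$, we get
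\[
\int F_R\psi\leq\int F_R\psi_+\leq\int\Psi\,(H_*^s\psi)_+.
\]
By the Hahn--Banach theorem, the functional $H_*^s\psi\mapsto\int F_R\psi$ has an extension to $L^1(\R^{n+1})$ dominated by $v\mapsto\int\Psi v_+$. The extension is represented by a function $g_R$ with $0\leq g_R\leq\Psi$, which solves the equation in the sense of distributions. It is smooth in $\Omega_T$, because $F_R$ is smooth there and both $K$ and the fundamental solution $\tau_+^{s-1}W/\Gamma(s)$ of $H^s$ are smooth away from the origin.

Thus $f_R=g_R+h_R$ is a non-negative solution which vanishes continuously on all of $(\R^n\setminus\Omega)\times(0,T)$. Fix $0<t_0<t_1<t_2<1$. Compare $g_R$ with a multiple of $\chi\phi$, where $\chi$ now rises from $0$ to $1$ on $[t_1,t_2]$. Since $F_R\geq e^{-CR}G(t_1)$ for $t\geq t_1$, we obtain
\[
f_R(\cdot,t_2)\geq c'e^{-CR}G(t_1)\phi,\qquad f_R(\cdot,t_0)\leq e^{CR}G(t_0)\phi,
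\]
with $c'>0$ independent of $R$. In particular $f_R>0$ in $\Omega_T$. Moreover $e^{-2CR}G(t_1)/G(t_0)\to\infty$ as $R\to\infty$. Now take $f_1=f_R$, and $f_2=f_{R_0}$ with $R_0$ fixed. At two fixed points $(x,t_2),(x,t_0)\in\Omega_T\cap C_{r/4}(x_0,t_0)$, the estimate of Theorem \ref{thm2} cannot hold with a constant independent of $R$.
\end{example}

\end{document}
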